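\documentclass[twoside,a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eL}{\mathrel{\cL}}
\newcommand{\eR}{\mathrel{\cR}}
\newcommand{\eJ}{\mathrel{\cJ}}
\newcommand{\HL}{H_{\cL}}
\newcommand{\HR}{H_{\cR}}
\newcommand{\HJ}{H_{\cJ}}
\newcommand{\HH}{H_{\cH}}

\begin{document}
\title{The possible heights of the Green's posets of a semigroup}
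\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of Green's relations $\cL,\cR,\cJ,\cH$ on a semigroup gives rise to a poset of classes, and hence to a height. We determine exactly which quadruples of heights, finite or infinite, can occur. In particular, positive integers $l\leq r$ and $j$ are the $\cL$-, $\cR$- and $\cJ$-heights of some semigroup if and only if
$$r\leq j\leq\min\big(\max(4,l+r-3),\ (3r+2^l-1)/4\big).$$
This sharpens the bound $j\leq\min(2^l-1,l+r-2)$ of Brookes and Miller, and answers in the negative their question of whether that bound is always attained. When the $\cH$-height is also prescribed, $2^l-1$ gives way to a partial sum of binomial coefficients. Every possible quadruple of finite heights is realised by a finite $\cJ$-trivial semigroup.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Divisibility in a semigroup $S$ is recorded by Green's four preorders. Writing $S^1$ for $S$ with a new identity adjoined, these are given by
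$$a\leq_{\cL}b\Leftrightarrow a\in S^1b,\qquad a\leq_{\cR}b\Leftrightarrow a\in bS^1,\qquad a\leq_{\cJ}b\Leftrightarrow a\in S^1bS^1,$$
and $\leq_{\cH}\,=\,\leq_{\cL}\cap\leq_{\cR}$. For $\cK\in\{\cL,\cR,\cJ,\cH\}$, Green's relation $\cK$ is the equivalence associated with $\leq_{\cK}$, and its classes form a poset.

\begin{defn}
The {\em $\cK$-height} $H_{\cK}(S)\in\N\cup\{\infty\}$ is the supremum of the sizes of the chains in the poset of $\cK$-classes of $S$.
\end{defn}

Fleischer and Kufleitner \cite{FK} estimated heights of finite transformation semigroups, and Miller \cite{Miller} compared the $\cR$-height of a semigroup with those of its bi-ideals. The way in which the four heights constrain one another was investigated by Brookes and Miller \cite{BM}, whose work is our starting point. Suppose that $\HL(S)=l$ and $\HR(S)=r$ are finite, with $2\leq l\leq r$. They proved that
\begin{equation}\label{eq:BM}
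r\leq\HJ(S)\leq\min(2^l-1,\ l+r-2)
\end{equation}
\cite[Theorem 6.7]{BM}, and that $\HJ(S)=r$ is possible whenever $l\leq r\leq2^l-1$ \cite[Theorem 6.3]{BM}. They also gave examples with $l=r=2^n+n-3$ and $\HJ(S)=2^{n+1}-4$ \cite[Theorem 6.8]{BM}, and asked whether the upper bound in \eqref{eq:BM} is attained for every possible pair $(l,r)$. We know of no subsequent improvement of these results.

In this article we find all the possible values of $(\HL,\HR,\HJ,\HH)$. Section \ref{sec:prelim} collects some background. In Section \ref{sec:words} we encode chains of $\cJ$-classes as words, in Section \ref{sec:bounds} we bound the lengths of these words, and in Section \ref{sec:con} we build semigroups that meet the bounds. The main results are in Section \ref{sec:main}. To state them, put
$$\beta(l,h)=2\sum_{i=0}^{h-1}\binom{l-1}{i}-1,\qquad
\kappa(c)=\begin{cases}0&\text{if }c\leq0,\\2&\text{if }c=1,\\3c-3&\text{if }c\geq2,\end{cases}$$
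and let $l,r,j,h\in\N$. By left-right duality we may assume that $l\leq r$.
\begin{itemize}[leftmargin=*]
\item There is a semigroup with $(\HL,\HR,\HJ,\HH)=(l,r,j,h)$ if and only if $h\leq l$ and
$$r\leq j\leq\min\Big(\max(4,l+r-3),\ \beta(l,h),\ \frac{3r+\beta(l,h)+\kappa(l-h)}{4}\Big).$$
\item There is a semigroup with $(\HL,\HR,\HJ)=(l,r,j)$ if and only if
$$r\leq j\leq\min\Big(\max(4,l+r-3),\ \frac{3r+2^l-1}{4}\Big).$$
\item For $2\leq l\leq r\leq 2^l-1$, the upper bound in \eqref{eq:BM} is attained if and only if $r=2^l-1$ or $l=r\leq3$.
\end{itemize}
Section \ref{sec:infinite} completes the classification by allowing infinite heights.

\section{Preliminaries}\label{sec:prelim}

We write $a>_{\cK}b$ when $a\geq_{\cK}b$ but not $b\geq_{\cK}a$. A {\em $\cK$-chain} of length $n$ is a sequence $a_1>_{\cK}\dots>_{\cK}a_n$. We use without comment that $\cL$ is a right congruence, that $\cR$ is a left congruence, and that an element $\cL$- or $\cR$-related to a regular element is regular; see \cite[Chapter 2]{CP1}. A semigroup is {\em stable} if $\leq_{\cL}\cap\,\cJ=\cL$ and $\leq_{\cR}\cap\,\cJ=\cR$.

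The following facts are taken from \cite[Section 3, Proposition 4.2 and Theorem 6.5]{BM}.

\begin{lem}\label{lem:known}
Suppose that $\HL(S)$ and $\HR(S)$ are finite. Then $S$ is stable, $S$ has a completely simple minimal ideal, and every element of $S$ has a power lying in a subgroup. Every $\cH$-chain is an $\cL$-chain and an $\cR$-chain, and all of these are $\cJ$-chains. All four heights are finite, and if one of them is $1$ then so are the others.
\end{lem}

The next lemma will be our source of regular elements.

\begin{lem}\label{lem:absorb}
Suppose that $\HL(S)$ and $\HR(S)$ are finite, and let $a,b,x\in S$.
\begin{enumerate}[leftmargin=*]
\item If $c\in S$ and $ac\eL c$, then $ec=c$ for some idempotent $e\leq_{\cL}a$. If also $bc\eL c$, then $fc=c$ for some idempotent $f$ with $f\leq_{\cJ}a$ and $f\leq_{\cJ}b$.
\item If $x$ is regular, $c\in S^1$ and $axc\eL xc$, then $ax\geq_{\cL}f\geq_{\cJ}xc$ for some regular $f$.
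\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $c=uac$ with $u\in S^1$, and let $e$ be the identity of a subgroup containing a power $(ua)^n$. Then $e\leq_{\cL}a$ and $ec=e(ua)^nc=c$. If also $c=vbc$, apply the same argument to $vbua$.

(2) Write $x=xx'x$ and $xc=uaxc$, and choose $n$ so that $f=(x'uax)^n$ lies in a subgroup. Then $f\leq_{\cL}ax$ and $xfc=(xx'ua)^nxc=xc$.
\end{proof}

A semigroup is {\em $\cJ$-trivial} if $\cJ$ is equality. A finite $\cJ$-trivial semigroup has a zero. We recall a standard criterion.

\begin{lem}\label{lem:trivial}
A finite semigroup in which each idempotent forms a singleton $\cJ$-class is $\cJ$-trivial.
\end{lem}

\begin{proof}
Suppose that $a=sb$ and $b=ta$, and let $e$ be the idempotent power of $st$. Then $ea=a$ and $te\eJ e$, so $te=e$ and $b=tea=a$. Thus $\cL$ is trivial, and dually so is $\cR$. In a finite semigroup $\cJ=\cL\circ\cR$.
\end{proof}

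The {\em $0$-direct union} of semigroups with zero is obtained from their disjoint union by identifying the zeros and declaring all mixed products to be zero. Its $\cK$-height is the maximum of the $\cK$-heights of the components. A {\em chain semilattice} of size $n$ has all four heights equal to $n$.

\section{Depths and Strict Words}\label{sec:words}

In this section and the next, $S$ is a semigroup with $\HL(S)$ and $\HR(S)$ finite.

\begin{defn}
For $a\in S$, the {\em depths} $\lambda(a)$, $\rho(a)$ and $\eta(a)$ are the greatest lengths of an $\cL$-chain, an $\cR$-chain and an $\cH$-chain, respectively, all of whose terms are $\geq_{\cJ}a$. We also put $\lambda(1)=0$.
\end{defn}

Note that $1\leq\eta(a)\leq\lambda(a)$ by Lemma \ref{lem:known}.

\begin{lem}\label{lem:depth}
Let $a,b\in S$.
\begin{enumerate}[leftmargin=*]
\item If $a\geq_{\cJ}b$, then each depth of $a$ is at most the corresponding depth of $b$.
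\item If $a>_{\cL}b$ then $\lambda(a)<\lambda(b)$, and if $a>_{\cR}b$ then $\rho(a)<\rho(b)$.
\item If $a>_{\cJ}b$ and $b$ is regular, then each depth of $a$ is less than the corresponding depth of $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For the other parts, let $c\geq_{\cJ}a$ be the last term of a chain of the relevant kind. We extend the chain by a term that is $\geq_{\cJ}b$.

(2) Write $a=ucv$ and $b=sa$. Then $c\geq_{\cL}suc\geq_{\cJ}b$. If $c\eL suc$, then $b\eL cv\geq_{\cL}a$, a contradiction. Hence $c>_{\cL}suc$. The second statement is dual.

(3) Write $b=ucv$, let $b'$ be an inverse of $b$, and put $c'=cvb'uc$. Then $c'\leq_{\cH}c$. Also $uc'v=b$ and $c'\leq_{\cJ}b'\leq_{\cJ}b$, so $c'\eJ b<_{\cJ}c$. Hence $c'$ is strictly below $c$ in each of the preorders.
\end{proof}

We shall often use (2) in the following form: if $a\geq_{\cL}b$ and $\lambda(a)\geq\lambda(b)$, then $a\eL b$.

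A {\em word} is a finite sequence $w$ of elements of $S$, called its letters, and $|w|$ is its length. Inside a depth or one of Green's relations, a word stands for the product of its letters, the empty word standing for $1$. A {\em factor} is a block of consecutive positions in a word.

\begin{defn}
A {\em strict word} is a word $w$ of length $n\geq1$ together with a {\em flag}, that is, a sequence of factors $w_1\subset\dots\subset w_n=w$ with $|w_i|=i$ and $w_1>_{\cJ}\dots>_{\cJ}w_n$. We call $w_1$ the {\em seed}. The letters on either side of it are the {\em left letters} and the {\em right letters}. The {\em gain} of $w$ is $\gamma(w)=|w|-\rho(w)$.
\end{defn}

Each step of a flag adds either a left letter, in which case $w_i>_{\cL}w_{i+1}$, or a right letter, in which case $w_i>_{\cR}w_{i+1}$. We write $w^-$ for $w_{n-1}$, which is empty if $n=1$. The idea of separating a $\cJ$-chain into left and right steps comes from the proof of \cite[Theorem 6.7]{BM}.

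\begin{lem}\label{lem:strict}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $(a_1,\dots,a_n)$ is a $\cJ$-chain, then there is a strict word $w\geq_{\cJ}a_n$ of length $n$.
\item A non-empty factor of a strict word is strict, when its letters are added in the same order.
\item Along the flag of a strict word $w$, the sum $\lambda+\rho$ strictly increases. There are at most $\lambda(w)-1$ left letters and at most $\rho(w)-1$ right letters.
\item The gain of the seed is at most $0$. Each step of the flag increases the gain by at most $1$. It does not increase the gain if it adds a right letter or produces a regular element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to find strict words $v_i\eJ a_i$ with $|v_i|\geq i$. Take $v_1=a_1$. Given $v_i$, write $a_{i+1}=sv_it$ with $s,t\in S^1$. If $sv_i\eJ v_i$, then $sv_i\eL v_i$ by stability, so $v_it\eL a_{i+1}$ and we take $v_{i+1}=v_it$. Otherwise we add the letter $s$, and then also the letter $t$ if $sv_i>_{\cJ}sv_it$.

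(2) Suppose that a letter $s$ is added on the left of a non-empty part $v$ of the factor. The corresponding step in the original flag goes from $vu$ to $svu$, for some word $u$. If $sv\eJ v$, then $sv\eL v$ and so $svu\eL vu$, a contradiction. Right letters are treated dually.

Parts (3) and (4) follow from Lemma \ref{lem:depth}.
\end{proof}

\section{Lengths of Strict Words}\label{sec:bounds}

For $d,\theta\geq0$, put
$$N(d,\theta)=2\sum_{i=1}^{\theta}\binom{d}{i},\qquad M(d,\theta)=N(d,\theta)+\kappa(d-\theta).$$
Both are non-decreasing in $d$. For $d,\theta\geq1$, Pascal's rule gives
\begin{equation}\label{eq:rec}
\begin{aligned}
N(d,\theta)&=N(d-1,\theta-1)+N(d-1,\theta)+2,\\
M(d,\theta)&=M(d-1,\theta-1)+N(d-1,\theta)+2.
\end{aligned}
\end{equation}
For $d\geq1$ the values of $M(d,1)$ are $2,6,9,14,19,\dots$, with all further differences equal to $5$. For $d,\theta\geq2$ we have $M(d,\theta)-M(d-1,\theta)\geq N(d-1,\theta-1)+2\geq4$. Consequently, for $\theta\geq1$ and $0\leq p<d$,
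\begin{equation}\label{eq:growth}
M(d-p,\theta)+4p\leq M(d,\theta)+1,\qquad\text{and in particular}\qquad M(d,\theta)\geq4d-3.
\end{equation}

For the sake of the inductions, we must consider words that are followed by a further element. A {\em context} is an element $c\in S^1$ such that either $c=1$ or $\lambda(c)\geq2$. We put $\delta(c)=0$ in the first case and $\delta(c)=3$ in the second. For $a\in S$ and any $c\in S^1$, define
$$\eta(a\mid c)=\max\{\eta(u):u\in S,\ uc\geq_{\cL}ac\}.$$
Then $\eta(a\mid1)=\eta(a)$, and Lemma \ref{lem:depth}(1) shows that, for $a,b\in S$,
$$\eta(b\mid c)\leq\eta(ab\mid c)\qquad\text{and}\qquad\eta(a\mid bc)\leq\eta(ab\mid c).$$

\begin{prop}\label{prop:count}
Let $A$ be a strict word and $c$ a context, with $\lambda(Ac)\leq d$ and $\eta(A\mid c)\leq\theta$. Then $|A|\leq N(d,\theta)-\delta(c)$.
\end{prop}

\begin{proof}
The hypotheses force $d,\theta\geq1$. By induction on $d$, we may assume that $\lambda(Ac)=d$. We split $Ac$ as $UV$, as follows. If $\lambda(c)=d$, let $U=A$ and $V=c$. Otherwise, let $xB$ be the shortest suffix of $A$ with $\lambda(xBc)=d$, where $x$ is a letter; write $A=UxB$ and put $V=xBc$. In both cases $UV\eL V$, by Lemma \ref{lem:depth}(2). We claim that
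\begin{equation}\label{eq:tail}
|A|-|U|\leq N(d-1,\theta)+1-\delta(c).
\end{equation}
In the first case the left side is $0$ and $d\geq2$, so $N(d-1,\theta)\geq2$. In the second case $\lambda(Bc)\leq d-1$. If $B$ is non-empty, then \eqref{eq:tail} follows by induction. If $B$ is empty, it holds because $c\neq1$ implies $d\geq3$, and so $N(d-1,\theta)\geq4$.

If $U$ is non-empty, Lemma \ref{lem:absorb}(1) provides an idempotent $e\leq_{\cL}U$ with $eV=V$. Then
\begin{equation}\label{eq:e}
\lambda(e)\leq d\qquad\text{and}\qquad\eta(e)\leq\eta(U\mid V)\leq\theta.
\end{equation}
The word $U^-$ is either empty or satisfies $U^->_{\cJ}e$. By Lemma \ref{lem:depth}(3) and induction, $|U^-|\leq N(d-1,\theta-1)$. Thus $|U|\leq N(d-1,\theta-1)+1$, which also holds if $U$ is empty. Adding this to \eqref{eq:tail} and using \eqref{eq:rec} gives the result.
\end{proof}

We next look at words of small depth.

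\begin{lem}\label{lem:one}
A strict word $w$ with $\lambda(w)=1$ or $\rho(w)=1$ has length at most $2$. If $x,t\in S$ and $\lambda(xt)=1$ or $\rho(tx)=1$, then $x$ is regular.
\end{lem}

\begin{proof}
By duality we need only consider $\lambda$. The first statement holds since $N(1,1)=2$. If $\lambda(xt)=1$ then $xt\eL t$, so $et=t$ for some idempotent $e\leq_{\cL}x$. Then $\lambda(e)=1$, so $x\eL e$.
\end{proof}

\begin{prop}\label{prop:sum}
Let $w$ be a strict word. If $|w|\leq3$ then $\gamma(w)\leq1$. If $|w|\geq4$ then $|w|\leq\lambda(w)+\rho(w)-2$, that is, $\gamma(w)\leq\lambda(w)-2$.
\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{lem:one}. For the second, Lemma \ref{lem:strict}(3) allows us to assume that $|w|=4$. Suppose that $\lambda(w)+\rho(w)\leq5$. By duality and Lemma \ref{lem:one}, we may take $\lambda(w)=2$ and $\rho(w)\leq3$. Then $w=sxtu$ with seed $x$. Moreover, $\lambda(x)=\rho(x)=1$, and each step of the flag raises one of $\lambda,\rho$ by $1$ and leaves the other unchanged. By Lemma \ref{lem:depth}(3), none of $w_2,w_3,w_4$ is regular.

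The factor $xtu$ is strict, so $\lambda(xtu)=2$ and $w\eL xtu$. Hence $s$ is not the last letter added. Now either $w_2=sx$ and $\rho(sx)=1$, or $w_2=xt$ and $\lambda(xt)=1$. In both cases $x$ is regular. By Lemma \ref{lem:absorb}(2), there is a regular element $f$ with $sx\geq_{\cL}f\geq_{\cJ}xtu$. Since $\lambda(sx)\geq2\geq\lambda(f)$, we have $sx\eL f$, so $sx$ is regular.

It follows that $w_2=xt$ and $w_3=sxt$, with $\rho(w_3)=2$. But $\rho(sx)\geq2$ by Lemma \ref{lem:depth}(3). Hence $w_3\eR sx$, and $w_3$ is regular, a contradiction.
\end{proof}

The central estimate says that, beyond an allowance of $\kappa(d-\theta)$, each unit of gain shortens a word by three letters.

\begin{prop}\label{prop:gain}
Let $w=AC$ be a strict word whose seed lies in $A$, and suppose that $C$ is empty or $\lambda(C)\geq2$. If $\lambda(w)\leq d$ and $\eta(A\mid C)\leq\theta$, then
$$|A|+3\gamma(w)\leq M(d,\theta)-\delta(C).$$
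\end{prop}

\begin{proof}
We use induction on $d$, so we may assume that $\lambda(w)=d$. By Proposition \ref{prop:count} we may also assume that $\gamma(w)\geq1$. Then $w$ has a left letter, and $d\geq2$.

Suppose that $d=2$. Then $|w|\leq3$ and $\gamma(w)=1$ by Proposition \ref{prop:sum}. If $C$ is empty we are done, since $M(2,\theta)=6$. Otherwise $w=sxc$, with seed $x$ and $\lambda(c)=2$. Then $w\eL xc\eL c$, so the flag is $(x,sx,w)$, and $ec=c$ for some idempotent $e\leq_{\cL}sx$. As $\lambda(e)\leq2\leq\lambda(sx)$, the element $sx$ is regular. Lemma \ref{lem:strict}(4) now gives $\gamma(w)\leq0$, a contradiction.

From now on $d\geq3$, so that $\gamma(w)\leq d-2$ by Proposition \ref{prop:sum}. If $\theta=1$, the result follows from Proposition \ref{prop:count}, since $M(d,1)=N(d,1)+3(d-2)$. So let $\theta\geq2$, and put $K=M(d-1,\theta-1)$. Split $w=UV$ as in the proof of Proposition \ref{prop:count}; thus $V$ is non-empty and $w\eL V$. By \eqref{eq:rec} and \eqref{eq:tail}, it suffices to prove that
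\begin{equation}\label{eq:goal}
|U|+3\gamma(w)\leq K+1.
\end{equation}

If the seed is not in $U$, then $U$ consists of left letters, so $|U|\leq d-1$. The left side of \eqref{eq:goal} is then at most $4d-7$, and $4d-7\leq K$ by \eqref{eq:growth}.

Assume then that the seed is in $U$, so that $U$ contains all the left letters. Take an idempotent $e\leq_{\cL}U$ satisfying \eqref{eq:e}. By Lemma \ref{lem:depth}(3) and induction,
\begin{equation}\label{eq:ind}
|v|+3\gamma(v)\leq K\quad\text{for every strict word }v>_{\cJ}e.
\end{equation}
Let $U_1$ be the last term of the flag of $w$ that is contained in $U$. The next step adds the first letter of $V$, so $U_1$ is a suffix of $U$. Put $p=|U|-|U_1|$. This is the number of left letters added after $U_1$, so
$$\gamma(w)\leq\gamma(U_1)+p\qquad\text{and}\qquad\lambda(U_1)\leq\lambda(U)-p,$$
where the second inequality uses the strictness of the factor $U$.

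\smallskip
{\em Case 1: $p=0$.} Here $\gamma(w)\leq\gamma(U)$. If $|U|=1$ then \eqref{eq:goal} is clear, and if $U>_{\cJ}e$ then it follows from \eqref{eq:ind}. Otherwise $U\eL e$ by stability, so $U$ is regular and $\gamma(U)\leq\gamma(U^-)$. Applying \eqref{eq:ind} to $U^-$ gives \eqref{eq:goal}.

\smallskip
{\em Case 2: $p\geq1$ and $\lambda(U)\leq d-1$.} Since $U_1>_{\cJ}e$, we have $\eta(U_1)\leq\theta-1$. By induction and \eqref{eq:growth},
$$|U|+3\gamma(w)\leq|U_1|+3\gamma(U_1)+4p\leq M(d-1-p,\theta-1)+4p\leq K+1.$$

\smallskip
{\em Case 3: $p\geq1$ and $\lambda(U)=d$.} Now $U\eL e$. Write $U=sU'$, where $s$ is a letter. This is the last left letter to be added, and it is added to a term $y=U'C'$ of the flag, where $C'$ is a non-empty prefix of $V$. Thus
$$\lambda(y)\leq d-1\qquad\text{and}\qquad\gamma(w)\leq\gamma(UC')\leq\gamma(y)+1.$$

Suppose first that $\lambda(C')\geq2$. We claim that $\eta(U'\mid C')\leq\theta-1$. Let $u\in S$ satisfy $uC'\geq_{\cL}y$. Then $\lambda(u)\leq d-1$. Also $uV\geq_{\cL}U'V\geq_{\cL}w\eL V$, so $uV\eL V$. By Lemma \ref{lem:absorb}(1), there is an idempotent $f$ with $fV=V$ that is $\cJ$-below both $u$ and $U$. As $\lambda(f)\geq d>\lambda(u)$, we have $u>_{\cJ}f$. Hence $\eta(u)<\eta(f)\leq\eta(U\mid V)\leq\theta$, proving the claim. The inductive hypothesis, applied to $y=U'C'$, gives $|U'|+3\gamma(y)\leq K-3$, and \eqref{eq:goal} follows.

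Finally, suppose that $\lambda(C')=1$, so that $|C'|\leq2$. Let $C''$ be the longest prefix of $C'$, possibly empty, with $UC''\eR U$. We claim that $|C'|-|C''|\leq1$. Indeed, if $|C'|=2$ then its first letter $x$ is regular, by Lemma \ref{lem:one}. Since $UV\eL V$, Lemma \ref{lem:absorb}(2) gives a regular element $f$ with $Ux\geq_{\cL}f\geq_{\cJ}V$. As $\lambda(U)=d\geq\lambda(f)$, Lemma \ref{lem:depth}(3) forces $U\eJ f$. Therefore $Ux\eJ U$, so $Ux\eR U$, as required.

By the claim and the choice of $C''$, we have $\rho(UC')\geq\rho(UC'')+|C'|-|C''|$. Moreover $U'C''>_{\cJ}UC''\eR U\eL e$, by Lemma \ref{lem:strict}(2). In particular $UC''$ is regular. Hence
$$\gamma(w)\leq\gamma(UC')\leq\gamma(UC'')\leq\gamma(U'C''),$$
and \eqref{eq:goal} follows on applying \eqref{eq:ind} to $U'C''$.
\end{proof}

\section{Ideal Extensions and Extremal Semigroups}\label{sec:con}

All semigroups in this section are finite and $\cJ$-trivial. A chain is {\em proper} if it does not contain the zero.

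A {\em pointed $P$-act} is a finite set $X$ with a left action of the semigroup $P$ and a point $o$, such that the zero of $P$ sends all of $X$ to $o$. Its {\em height} is the greatest length of a sequence of distinct elements $\xi_1,\dots,\xi_k$ of $X\setminus\{o\}$ with $\xi_{i+1}\in P\xi_i$ for each $i$.

\begin{defn}
A semigroup $P$ has {\em type} $(d,m,n,\theta)$ if its proper $\cL$-, $\cR$- and $\cH$-chains have lengths at most $d$, $m$ and $\theta$, respectively, and it has a proper $\cJ$-chain $(a_1,\dots,a_n)$. It has {\em type} $(d,m,n,\theta)^*$ if, in addition, this chain can be chosen so that $a_nX\neq\{o\}$ for some pointed $P$-act $X$ of height at most $d-1$.

A {\em $(d,k,\theta)$-ladder} is a semigroup $Q$ of type $(d,k,k,\theta)$ with a specified proper $\cR$-chain $(q_1,\dots,q_k)$, where $q_1$ is idempotent if $k\geq1$. The ladder is {\em starred} if $q_kY\neq\{o\}$ for some pointed $Q$-act $Y$ of height at most $d-1$.
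\end{defn}

An unstarred type persists when $d$, $m$ or $\theta$ is increased or $n$ is decreased. In a ladder with $k\geq1$ we have $\rho(q_1)=1$, so $q_1$ is $\cJ$-maximal by Lemma \ref{lem:depth}(3). The semigroup $U_2$ of \cite[Theorem 6.8 and Figure 2]{BM} is $\cJ$-trivial with $(\HL,\HR,\HJ,\HH)=(3,3,4,2)$, so it has type $(2,2,3,1)$.

The {\em truncation of $P$ at $n$} is the Rees quotient by the ideal consisting of the zero and all last terms of $\cJ$-chains of length $n+1$. Its proper $\cK$-chains are proper $\cK$-chains of $P$. If a longest proper $\cJ$-chain of $P$ has at least $n$ terms, then its first $n$ terms survive, and the truncation has $\cJ$-height exactly $n+1$.

We shall use two ways of joining a pair of semigroups by a biact. Up to an identification of zeros, both are instances of \cite[Construction 4.17]{Miller2}. The first is a version of \cite[Construction 5.5]{BM} with two input semigroups. The second is the one that produces gain.

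\begin{con}\label{con:join}
Let $P$ be a semigroup with zero $z$, and let $Q$ be a ladder with zero $0$, disjoint from $P$. We define a set $B$ on which $P$ acts on the left and $Q$ on the right.
\begin{enumerate}[leftmargin=*]
\item Let $B=\{[q]:q\in Q^1\}$, with $p[q]=[q]$ and $[q]q'=[qq']$ for $p\in P$ and $q'\in Q$.
\item Suppose that $Q\neq\{0\}$, put $f=q_1$, and let $X$ be a pointed $P$-act. Let
$$B=\{[q]:q\in fQ\}\cup\big((X\setminus\{o\})\times\{1,2\}\big),$$
with the convention that $(o,1)=(o,2)=[f]$. The actions on the elements $[q]$ are as in (1), and
$$p(\xi,i)=(p\xi,i),\qquad(\xi,i)q=\begin{cases}(\xi,2)&\text{if }q=f,\\ [fq]&\text{if }q\neq f.\end{cases}$$
\end{enumerate}
In (2), the two sets of rules agree on $[f]$. Since $f$ is $\cJ$-maximal, $qq'=f$ holds only for $q=q'=f$, so the rule for $Q$ is an action. In both cases the two actions commute.

Identify $[0]$ with $0$, and declare all products in $P\cup B\cup Q$ that are not yet defined to be $0$. The result is a semigroup with zero $0$, denoted by $\U(P,Q)$ in case (1) and by $\V(P,X,Q)$ in case (2).
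\end{con}

\begin{prop}\label{prop:join}
Let $P$ have type $(d,m,n,\theta)$, and let $Q$ be a $(d,k,\theta+1)$-ladder.
\begin{enumerate}[leftmargin=*]
\item $\U(P,Q)$ has type $(d+1,\ m+k+2,\ n+k+2,\ \theta+1)$.
\item If $k\geq1$, and $P$ has type $(d,m,n,\theta)^*$ by virtue of the act $X$, then $\V(P,X,Q)$ has type $(d+1,\ m+k+1,\ n+k+2,\ \theta+1)$.
\item If $Q$ is starred, then the types obtained in (1) and (2) are starred.
\end{enumerate}
\end{prop}

\begin{proof}
A product lies in $P$, or in $Q\setminus\{0\}$, only if both its factors do, and $B^2=\{0\}$. So both semigroups are $\cJ$-trivial by Lemma \ref{lem:trivial}. We bound their proper chains.

{\em $\cL$-chains.} A chain meeting $P$ lies in $P$, and has at most $d+1$ terms. Any other chain consists of a part in $Q$ followed by a part in $B$. Nothing non-zero is strictly $\cL$-below an element $[q]$. So if there is no term $(\xi,i)$ with $\xi\neq o$, the length is at most $d+1$. If there is such a term, then the only possible term in $Q$ is $f$, and the length is at most $1+(d-1)+1$.

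{\em $\cR$-chains.} A chain meeting $Q$ lies in $Q$, and has at most $k$ terms. Any other chain consists of at most $m+1$ terms in $P$ followed by at most $k+1$ terms in $B$. In $\V(P,X,Q)$ these bounds cannot both be attained. Indeed, if there are $m+1$ terms in $P$, then the last of them is $z$, and the remaining terms lie in $zB=\{[q]:q\in fQ\}$, so there are at most $k$ of them.

{\em $\cH$-chains.} Suppose that $a>_{\cH}b\neq0$. If $b$ lies in $P$ or $Q$, then so does $a$. If $b\in B$, then $a\in B$ and $b=pa=aq$ for some $p\in P$ and $q\in Q$. As $pa\neq a$, we have $a=(\xi,i)$ with $p\xi\neq\xi$. But $aq$ is either $(\xi,2)$ or $[q']$ with $q'\neq f$, and neither of these equals $(p\xi,i)$. Thus a chain with more than one term lies in $P$ or in $Q$, and has at most $\theta+1$ terms.

{\em A long $\cJ$-chain.} In $\U(P,Q)$ we have the chain
$$(a_1,\dots,a_n,\ z,\ [1],\ [q_1],\dots,[q_k]).$$
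In $\V(P,X,Q)$, choose $\xi\in a_nX\setminus\{o\}$. Since $z(\xi,2)=[q_1]$, we have the chain
$$(a_1,\dots,a_n,\ (\xi,1),\ (\xi,2),\ [q_1],\dots,[q_k]).$$
This proves (1) and (2).

For (3), let $Y$ be the act witnessing that $Q$ is starred. Define $\pi:B\to Q^1$ by $\pi([q])=q$ and $\pi((\xi,i))=f$, so that $\pi(pb)=\pi(b)$ and $\pi(bq)=\pi(b)q$. Let $\overline{Y}=\{\overline{y}:y\in Y\}$ be a copy of $Y$ meeting $Y$ only in $\overline{o}=o$. The whole semigroup acts on $Y\cup\overline{Y}$ by
$$q\cdot y=qy,\qquad b\cdot y=\overline{\pi(b)y},\qquad p\cdot\overline{y}=\overline{y}\qquad(q\in Q,\ b\in B,\ p\in P,\ y\in Y),$$
all other values being $o$. This pointed act has height at most $d$, and $[q_k]\cdot Y\neq\{o\}$.
\end{proof}

\begin{lem}\label{lem:ladder}
For $d,\theta\geq0$ and $0\leq k\leq N(d,\theta)$, there is a $(d,k,\theta)$-ladder of $\cJ$-height $k+1$. For $d\geq2$ and $\theta\geq1$, there is a starred $(d,N(d,\theta)-3,\theta)$-ladder.
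\end{lem}

\begin{proof}
Let $P$ be a $(d-1,k_1,\theta-1)$-ladder and $Q$ a $(d-1,k_2,\theta)$-ladder. The chain displayed above is then an $\cR$-chain starting with an idempotent. So $\U(P,Q)$ is a $(d,k_1+k_2+2,\theta)$-ladder, and it is starred if $Q$ is.

Starting from the trivial semigroup when $d=0$ or $\theta=0$, and using \eqref{eq:rec}, we obtain a $(d,N(d,\theta),\theta)$-ladder for all $d,\theta$. Its specified chain is a longest proper $\cJ$-chain, by Lemma \ref{lem:strict}(1) and Proposition \ref{prop:count}. Truncating at $k$ proves the first statement.

For the second, the same recursion reduces us to $d=2$, where $N(2,\theta)-3=N(1,\theta-1)+1$. Adjoin a new zero to a $(1,N(1,\theta-1),\theta-1)$-ladder, and append the old zero to its chain. The resulting ladder is starred, as it acts on $\{\xi,o\}$ with every non-zero element fixing $\xi$.
\end{proof}

Our inductions start from the following semigroups, which have large gain although their $\cH$-height is only $2$.

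\begin{ex}\label{ex:D}
Fix $d\geq2$. Call a pair $(u,v)$ {\em low} if $u+v\leq d-2$, and {\em high} otherwise. Let $D$ consist of $0$ and the integer triples $(u,v,\epsilon)$ with $0\leq u\leq v\leq d$ and $\epsilon\in\{0,1\}$, where $\epsilon=1$ if $u=v$. Define
$$(u,v,\epsilon)(v,w,\epsilon')=\begin{cases}(u,w,\epsilon)&\text{if $(u,w)$ is low},\\(u,w,\epsilon')&\text{if $(u,w)$ is high},\end{cases}$$
and let all other products be $0$. In either bracketing, a non-zero product of three triples takes its last coordinate from the first factor if the outer pair is low, and from the third factor if it is high. So $D$ is a semigroup.

For $0\leq i\leq3$, let $D_i$ be the subsemigroup consisting of $0$ and the triples with $2v+\epsilon\leq2d-3+i$. It is $\cJ$-trivial by Lemma \ref{lem:trivial}. We claim that
\begin{equation}\label{eq:D}
D_i\text{ has type }(d,\ d-1+i,\ 2d-3+i,\ 1),\text{ and this type is starred for }i=0.
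\end{equation}

Along a proper $\cL$-chain, $v$ is constant. Each value of $u$ occurs at most twice, and twice only if $(u,v)$ is low. So the length is at most $(v+1)+(d-1-v)=d$ if $v\leq d-1$. It is also at most $d$ if $v=d$, since then $u<d$.

Along a proper $\cR$-chain, $u$ is constant. Each value of $v$ occurs at most twice, and twice only if $(u,v)$ is high. So at most $(d-1-u)+u=d-1$ terms have $v\leq d-2$, and there are at most $i$ other terms. No pair is both low and high, so proper $\cH$-chains have length $1$.

For $0\leq t\leq d-1$, let $I_t$ be the pair $(u,v)$ with $v-u=t$ and $u+v\in\{d-2,d-1\}$. These pairs are alternately low and high, and $I_{d-2}=(0,d-2)$ and $I_{d-1}=(0,d-1)$. Consider the $2d$ triples
$$(I_0,1),\ (I_1,0),\ (I_1,1),\ \dots,\ (I_{d-1},0),\ (I_{d-1},1),\ (0,d,0).$$
Each is obtained from its predecessor by multiplying by a triple $(v,v,1)$ or $(v,v+1,0)$, on the left if the resulting pair is low and on the right if it is high. The first $2d-3+i$ of them form a $\cJ$-chain in $D_i$.

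Finally, $X=(D_1\setminus D_0)\cup\{0\}$ is a pointed $D_0$-act with $d-1$ non-zero elements, and $(0,d-2,1)(d-2,d-1,0)\neq0$. This proves \eqref{eq:D}.
\end{ex}

Propositions \ref{prop:count} and \ref{prop:gain} bound the length of a strict word of gain $g$ by
$$F(d,\theta,g)=\min\big(N(d,\theta),\ M(d,\theta)-3g\big).$$
By \eqref{eq:rec}, for $d,\theta\geq1$ we have
\begin{equation}\label{eq:F}
F(d,\theta,g)=F(d-1,\theta-1,g)+N(d-1,\theta)+2.
\end{equation}

\begin{prop}\label{prop:extremal}
Let $1\leq\theta<d$ and $0\leq g\leq d-2$, and put $F=F(d,\theta,g)$. Then there are semigroups of types $(d,F-g,F,\theta)$ and $(d,F-g-3,F-3,\theta)^*$. If $\theta\geq2$, there is one of type $(d,n-g,n,\theta)$ whenever $F-N(d-1,\theta)<n\leq F$.
\end{prop}

\begin{proof}
We use induction on $\theta$. If $\theta=1$ then $F=2d$. As $g\leq d-2$, the semigroups $D_3$ and $D_0$ have the required types.

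Let $\theta\geq2$, so that $d\geq3$, and put $F'=F(d-1,\theta-1,g)$. Let $Q$ be a $(d-1,k,\theta)$-ladder with $1\leq k\leq N(d-1,\theta)$. We construct a semigroup of type
\begin{equation}\label{eq:type}
(d,\ F'+k+2-g,\ F'+k+2,\ \theta),
\end{equation}
which is starred if $Q$ is. By \eqref{eq:F} and Lemma \ref{lem:ladder}, this gives all the assertions; for the starred type, take $k=N(d-1,\theta)-3$.

If $g\leq d-3$, then by induction there is a semigroup $P$ of type $(d-1,F'-g,F',\theta-1)$. The same holds if $d=3$ and $g=1$, since then $\theta=2$ and $F'=3$, and we may take $P=U_2$. In these cases $\U(P,Q)$ has type \eqref{eq:type}.

There remains the case $g=d-2\geq2$. Here $1\leq d-\theta\leq g$, so $\kappa(d-\theta)\leq3(g-1)$. It follows that
$$F(d-1,\theta-1,g-1)=M(d-1,\theta-1)-3(g-1)=F'+3.$$
By induction, there is a semigroup $P$ of type $(d-1,F'-g+1,F',\theta-1)^*$, with act $X$, say. Then $\V(P,X,Q)$ has type \eqref{eq:type}.
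\end{proof}

\begin{prop}\label{prop:exist}
Let $1\leq\theta\leq d\leq m\leq n$, and suppose that
$$n\leq\max(3,d+m-2),\qquad n\leq N(d,\theta),\qquad4n\leq3m+M(d,\theta).$$
Then there is a semigroup of type $(d,m,n,\theta)$.
\end{prop}

\begin{proof}
Put $g=n-m$, so that $n\leq F(d,\theta,g)$. If $g=0$, use a ladder. So let $g\geq1$. Then $d\neq1$, since $M(1,1)=2$. If $d=2$, then $m=2$ and $n=3$, and we use $U_2$. Assume therefore that $d\geq3$. Then $n\leq d+m-2$, that is, $g\leq d-2$.

We may replace $\theta$ by the least positive integer with $n\leq F(d,\theta,g)$. Since $M(d,d)=M(d,d-1)=N(d,d-1)+2$ and $g\geq1$, we have $F(d,d,g)=F(d,d-1,g)$. Hence $\theta<d$.

If $\theta=1$, then $n\leq\min(d+m-2,2d)$, and we use $D_i$ with $i=\min(m-d+1,3)$. If $\theta\geq2$, then minimality and \eqref{eq:F} give
$$n>F(d,\theta-1,g)\geq F(d-1,\theta-1,g)+2=F(d,\theta,g)-N(d-1,\theta),$$
so Proposition \ref{prop:extremal} applies.
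\end{proof}

\section{The Possible Finite $\cK$-heights}\label{sec:main}

We can now prove the main theorem. Passing to the opposite semigroup exchanges $\HL$ and $\HR$ and preserves $\HJ$ and $\HH$, so the assumption $l\leq r$ loses nothing.

\begin{thm}\label{thm:main}
For $l,r,j,h\in\N$ with $l\leq r$, the following are equivalent:
\begin{enumerate}
\item some semigroup has $(\HL,\HR,\HJ,\HH)=(l,r,j,h)$;
\item some finite $\cJ$-trivial semigroup has $(\HL,\HR,\HJ,\HH)=(l,r,j,h)$;
\item $h\leq l$ and
$$r\leq j\leq\min\Big(\max(4,l+r-3),\ \beta(l,h),\ \frac{3r+\beta(l,h)+\kappa(l-h)}{4}\Big).$$
\end{enumerate}
\end{thm}

\begin{proof}
If $h=1$, then each condition is equivalent to $l=r=j=1$, by Lemma \ref{lem:known} and the equality $\beta(l,1)=1$. So let $h\geq2$, and put
$$(d,m,n,\theta)=(l-1,r-1,j-1,h-1).$$
Since $\beta(l,h)=N(d,\theta)+1$, condition (3) is precisely the hypothesis of Proposition \ref{prop:exist}. Clearly (2) implies (1).

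(1)$\Rightarrow$(3). Lemma \ref{lem:known} gives $h\leq l$ and $r\leq j$. Take a $\cJ$-chain $(a_1,\dots,a_n,z)$ of greatest length. Then $z$ belongs to the minimal ideal, and so is regular. By Lemma \ref{lem:strict}(1), there is a strict word $w>_{\cJ}z$ of length $n$. Lemma \ref{lem:depth}(3) gives $\lambda(w)\leq d$, $\rho(w)\leq m$ and $\eta(w)\leq\theta$. In particular $\gamma(w)\geq n-m$. The three required inequalities now follow from Propositions \ref{prop:sum}, \ref{prop:count} and \ref{prop:gain}, the last two being applied with trivial context.

(3)$\Rightarrow$(2). Note that $d\leq m\leq n\leq N(d,\theta)$. Using Proposition \ref{prop:exist} and Lemma \ref{lem:ladder}, take the following semigroups:
\begin{itemize}[leftmargin=*]
\item the opposite of a $(d,d,\theta)$-ladder of $\cJ$-height $l$, which has $\HL=l$;
\item a $(d,m,\theta)$-ladder of $\cJ$-height $r$, which has $\HR=r$;
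\item the truncation at $n$ of a semigroup of type $(d,m,n,\theta)$, which has $\HJ=j$;
\item a chain semilattice of size $h$, which has $\HH=h$.
\end{itemize}
Each of them has $(\HL,\HR,\HJ,\HH)\leq(l,r,j,h)$ coordinatewise. Their $0$-direct union therefore has exactly the required heights.
\end{proof}

Leaving the $\cH$-height unspecified, we obtain the optimal form of \eqref{eq:BM}.

\begin{thm}\label{thm:triple}
Let $l,r,j\in\N$ with $l\leq r$. There is a semigroup with $(\HL,\HR,\HJ)=(l,r,j)$ if and only if
$$r\leq j\leq\min\Big(\max(4,l+r-3),\ \frac{3r+2^l-1}{4}\Big).$$
In that case the semigroup may be taken to be finite and $\cJ$-trivial.
\end{thm}

\begin{proof}
We have $\beta(l,l)=2^l-1$ and $\kappa(0)=0$. The proof of (1)$\Rightarrow$(3) above used $\theta$ only as an upper bound for $\eta(w)$, so it remains valid with $\theta=d$. This gives necessity. Conversely, the stated inequalities give $4j\leq3j+2^l-1$, so $j\leq\beta(l,l)$, and Theorem \ref{thm:main} applies with $h=l$.
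\end{proof}

Thus, for $4\leq l\leq r\leq2^l-1$, the greatest possible value of $\HJ-\HR$ is
$$\min\Big(l-3,\ \Big\lfloor\frac{2^l-1-r}{4}\Big\rfloor\Big).$$
Table \ref{table} lists the first cases.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$l$&$3$&$2$&$1$&$0$\\
\hline\hline
$2$&&&&$2\leq r\leq3$\\
$3$&&&$r=3$&$4\leq r\leq7$\\
$4$&&&$4\leq r\leq11$&$12\leq r\leq15$\\
$5$&&$5\leq r\leq23$&$24\leq r\leq27$&$28\leq r\leq31$\\
$6$&$6\leq r\leq51$&$52\leq r\leq55$&$56\leq r\leq59$&$60\leq r\leq63$\\
\hline
\end{tabular}
\caption{The pairs $(\HL,\HR)=(l,r)$ for which the greatest possible value of $\HJ-\HR$ is $3$, $2$, $1$ or $0$.}
\label{table}
\end{table}

We can now answer the question posed after \cite[Theorem 6.7]{BM}.

\begin{cor}
Let $2\leq l\leq r\leq2^l-1$. There is a semigroup with $\HL=l$, $\HR=r$ and $\HJ=\min(2^l-1,l+r-2)$ if and only if $r=2^l-1$ or $l=r\leq3$.
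\end{cor}

\begin{proof}
By Theorem \ref{thm:triple}, the value $\HJ=2^l-1$ is possible exactly when $r=2^l-1$. The value $\HJ=l+r-2$ requires $l+r\leq6$. This leaves the triples $(2,2,2)$, $(2,3,3)$ and $(3,3,4)$, all of which occur.
\end{proof}

\section{Infinite $\cK$-heights}\label{sec:infinite}

By Lemma \ref{lem:known} and duality, it remains to treat semigroups with $\HR=\infty$. We need one further example, a variation on \cite[Example 4.5]{BM} in which the $\cJ$-height can be prescribed.

\begin{ex}\label{ex:BL}
Let $T$ be the Baer--Levi semigroup of all injections $\alpha:\N\to\N$, composed from left to right, for which $\N\setminus\N\alpha$ is infinite. It has $\HR(T)=\HJ(T)=1$ and $\HL(T)=\infty$; see \cite[Section 4]{BM}. For $n\in\N\cup\{\infty\}$, let $A_n$ be the set of finite subsets of $\N$ of size at most $n$. Extend the multiplication of $T$ to $T_n=T\cup A_n$ by
$$\alpha E=\{x\in\N:x\alpha\in E\},\qquad Es=\emptyset\qquad(\alpha\in T,\ E\in A_n,\ s\in T_n).$$
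Then $T_n$ is a semigroup with zero $\emptyset$, and $E'\in TE$ if and only if $|E'|\leq|E|$.

The $\cJ$-classes of $T_n$ are therefore $T$ and, below it, one class for each size of subset, and they form a chain. The non-empty sets are pairwise $\cR$-incomparable, and all are $\cR$-below $T$. Hence $\HL(T_n)=\infty$, $\HR(T_n)=3$ and $\HJ(T_n)=n+2$.
\end{ex}

\begin{thm}
Let $l,j,h\in\N\cup\{\infty\}$. There is a semigroup with $(\HL,\HR,\HJ,\HH)=(l,\infty,j,h)$ if and only if one of the following holds:
\begin{enumerate}
\item $l=j=\infty$ and $2\leq h<\infty$;
\item $l=h=\infty$;
\item $h=\infty$ and $(l,j)\in\{(1,1),(2,2),(2,3)\}$;
\item $h=\infty$, $3\leq l<\infty$ and $l\leq j$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from the results of \cite{BM}. If $h$ is finite, then $\HL$, $\HR$ and $\HJ$ are all finite or all infinite \cite[Theorem 6.5]{BM}, and $h=1$ forces all four heights to be $1$ \cite[Proposition 4.2]{BM}. If $l$ is finite, then $l\leq j$ \cite[Lemma 3.3 and Proposition 3.5]{BM}; moreover, $l=1$ implies $j=1$, and $l=2$ implies $j\leq3$ \cite[Propositions 4.1 and 4.3]{BM}.

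We turn to existence. For (1), \cite[Example 4.6]{BM} is a semigroup with zero whose heights are $(\infty,\infty,\infty,2)$. Take its $0$-direct union with a chain semilattice of size $h$. For (2), the bicyclic monoid is simple and has an infinite chain of idempotents. Adjoin $j-1$ zeros to it in succession if $j$ is finite, and use an infinite chain semilattice otherwise.

In (3) and (4), the condition $h=\infty$ is automatic once $l<\infty$ and $\HR=\infty$. For (3), use the opposite $T^{\mathrm{op}}$ of $T$, the semigroup $(T^{\mathrm{op}})^0$ obtained by adjoining a zero, and the $0$-direct union of $(T^{\mathrm{op}})^0$ with a $(1,2,1)$-ladder of $\cJ$-height $3$. For (4), take the $0$-direct union of $T_{j-2}^{\mathrm{op}}$ with a chain semilattice of size $l$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BM} M.~Brookes and C.~Miller, {\em Heights of posets associated with Green's relations on semigroups}, arXiv:2402.05846 (2024).
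\bibitem{CP1} A.~H.~Clifford and G.~B.~Preston, {\em The Algebraic Theory of Semigroups}, Vol.~I, American Mathematical Society, 1961.
\bibitem{FK} L.~Fleischer and M.~Kufleitner, {\em Green's relations in finite transformation semigroups}, arXiv:1703.04941 (2017).
\bibitem{Miller} C.~Miller, {\em The $\cR$-height of semigroups and their bi-ideals}, Internat. J. Algebra Comput. 33 (2023), 47--66.
\bibitem{Miller2} C.~Miller, {\em On minimal conditions in semigroups and biacts}, arXiv:2506.13617 (2025).
\end{thebibliography}

\end{document}
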